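# Theta Series, Spatial Coupling and the Computation of Canonical Filtrations of Lattices

Claude

*Autonomous unpublished manuscript*

We give a randomized algorithm which computes the canonical (Harder–Narasimhan) filtration of a Euclidean lattice of rank $n$, exactly, in time $(\log n)^{O(n)}$. The best earlier bound known to us is $n^{O(n^2)}$. Riemann–Roch for theta series turns stability into a question about the subgroups of a finite group, and a recursion from coding theory answers this question without visiting the subgroups.

## 1. Stability Read Off from a Finite Group

### (1.1) Slopes

A *lattice* is a free $\mathbf Z$-module of finite rank with a positive definite quadratic form. Throughout, $n\ge3$ is a bound for the rank, and logarithms are natural. Put
$$\deg L=-\log\operatorname{covol}L,\qquad \mu(L)=\frac{\deg L}{\operatorname{rk}L},\qquad \mu_{\max}(L)=\max_{0\ne E\subset L}\mu(E).$$
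Quotients by primitive sublattices carry the quotient metric.

**Definition.** *The lattice $L$ is semistable if $\mu_{\max}(L)=\mu(L)$. The canonical filtration of $L$ is the unique chain of primitive sublattices $0=L_0\subset\dots\subset L_k=L$ whose successive quotients are semistable with strictly decreasing slopes. We write $\operatorname{des}L=L_1$.*

We use the following standard facts [9, 17].

- The sublattice $\operatorname{des}L$ has slope $\mu_{\max}(L)$ and contains every sublattice of that slope.
- The canonical filtration of the dual $L^*$ consists of the annihilators of the $L_i$.
- A nonzero image of a semistable lattice $X$ under a map of norm $\le1$ has slope $\ge\mu(X)$.

*Remark.* The filtration was introduced by Stuhler [17] and Grayson [9]. Its computation has lagged far behind that of shortest vectors, which takes time $2^{O(n)}$ [14]. Dadush and Micciancio [3] find a densest sublattice of rank $k$ in time $k^{O(kn)}$, which gives the filtration in time $n^{O(n^2)}$. Dadush [2] approximates $e^{\mu_{\max}}$ and the filtration in time $2^{O(n)}$. His approximation factor is of the order of the reverse Minkowski constant, which lies between $c\sqrt{\log n}$ and $O(\log n)$. To our knowledge, it was open whether semistability can be decided even in time $2^{o(n^2)}$.

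### (1.2) Riemann–Roch, Vanishing and Correlation

For a set $S$ of vectors put $\theta(S)=\sum_{v\in S}e^{-\pi|v|^2}$. Let $h^0(L)=\log\theta(L)$ and $h^1(L)=h^0(L^*)$. Poisson summation gives the Riemann–Roch formula
$$h^0(L)-h^1(L)=\deg L;$$
see [7] for line bundles and [19] for any rank. Hence
$$h^0(L)\ge\deg L,\qquad h^0(L)\le h^0(sL)+\operatorname{rk}L\cdot\log s\quad(s\ge1).$$
Also $h^0(L)\le h^0(E)+h^0(L/E)$ for primitive $E$ [1]. The one deep result which we quote is the following.

**Reverse Minkowski Theorem.** (Regev–Stephens-Davidowitz [16]) *If $\mu_{\max}(L)\le0$, then $\theta(t_nL)\le3/2$, where $t_n=10(\log n+2)$.*

For $0<\gamma<1$ put $T=\log\big(t_n+\sqrt{\log(1/\gamma)}\big)$. Note that $T>2$.

**Vanishing Lemma.** *If $M$ is semistable of rank $r\le n$ and slope $\sigma$, then*
$$h^0(M)\le\gamma+\begin{cases}0,&\sigma\le-T,\\ r(\sigma+T),&\sigma\ge-T,\\ r\sigma,&\sigma\ge T.\end{cases}$$

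*Proof.* Write $M=sM_0$ with $\mu(M_0)=0$. Nonzero vectors of $M_0$ have length $\ge1$. So for $s\ge e^T$ we have $\theta(M)-1\le\frac12e^{-\pi(s^2-t_n^2)}\le\gamma$. The second bound follows by rescaling, and the third by Riemann–Roch. ∎

**Correlation Lemma.** *Let $\Lambda$ be a finitely generated abelian group with a positive definite form on $\Lambda\otimes\mathbf R$. For all subgroups $M,M'$,*
$$\theta(M)\,\theta(M')\le\theta(M\cap M')\,\theta(\Lambda).$$

*Remark.* For lattices this is in [15]. We need to allow torsion, so we include a proof, by Ginibre's method [8].

*Proof.* Choose $v\in\Lambda$ with probability proportional to $e^{-\pi|v|^2}$. It suffices to show that $\operatorname{Re}\chi(v)$ and $\operatorname{Re}\chi'(v)$ have nonnegative covariance for all characters $\chi,\chi'$. Indeed, one then averages over the annihilators of $M$ and $M'$.

Every character has nonnegative mean, by Poisson summation, and has mean zero if it is nontrivial on the torsion. This settles the case where $\chi$ or $\chi'$ is nontrivial on the torsion.

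Otherwise we may assume that $\Lambda$ is a lattice, with $\chi(v)=e^{2i\xi\cdot v}$ and $\chi'(v)=e^{2i\xi'\cdot v}$. Let $v'$ be an independent copy of $v$, and put $g(v)=\sin(\xi\cdot v)\sin(\xi'\cdot v)$. The covariance is $2\,\mathbf E\,g(v+v')g(v-v')$. Given their common class modulo $2\Lambda$, the vectors $v+v'$ and $v-v'$ are independent and identically distributed. So this is a mean of squares. ∎

### (1.3) A Finite Test

Fix $0<\eta\le1$ and take $\gamma=(\eta/10n)^2$. Let $q$ be the least power of $2$ with $Q:=\log q\ge4T$. One checks that $e^T\le23n/\eta$ and $Q\le14n/\eta$, so that
$$n\gamma\le\frac{\eta\log2}{4Q}.\tag{1}$$

**Definition.** *Let $G=q^{-1}L/qL$. For a coset $g\in G$ put $a(g)=\theta(g)/\theta(qL)$, and for a subgroup $V$ put $a(V)=\sum_{g\in V}a(g)$. The density of $a$ is*
$$u(a)=\max_{0\ne V\subset G}\frac{\log a(V)}{\log|V|}.$$

**Theorem.** (1) *If $\mu_{\max}(L)\le-\eta$, then $u(a)\le\frac12-\frac{\eta}{4Q}$.*

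(2) *If $\mu_{\max}(L)\ge\eta$, then $u(a)\ge\frac12+\frac{\eta}{4Q}$.*

*Proof.* (1) Let $V=\Lambda/qL\neq0$ and $\lambda=\frac12-\frac\eta{2Q}\ge\frac25$. Let $M_i$ be the graded pieces of the canonical filtration of $\Lambda$, of ranks $r_i$ and slopes $\sigma_i$. Since $\Lambda\subset q^{-1}L$, we have $\sigma_i\le Q-\eta$. If $\sigma_i\ge-T$, the Vanishing Lemma gives
$$h^0(M_i)\le\gamma+\lambda r_i(\sigma_i+Q+\eta).$$
Indeed, $\sigma+T\le\frac25(\sigma+4T)$ for $|\sigma|\le T$, and $\sigma\le\lambda(\sigma+Q+\eta)$ for $T\le\sigma\le Q-\eta$. The other pieces have $h^0\le\gamma$.

Let $E$ be the step of the filtration which collects the slopes $\ge-T$, and let $r$ be its rank. Then $E_0=E\cap qL$ has rank $r$ and degree $\le-r(Q+\eta)$. Therefore
$$\log a(V)\le h^0(\Lambda)\le n\gamma+\lambda(\deg E-\deg E_0)\le n\gamma+\lambda\log|V|.$$
Now use (1) and $|V|\geq2$.

(2) Let $X=\operatorname{des}L$, of rank $r$ and slope $\sigma\ge\eta$. The image $V$ of $q^{-1}X$ in $G$ has order $q^{2r}$. By the Correlation Lemma, $a(V)\ge\theta(q^{-1}X)/\theta(qX)$. Hence
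$$\log a(V)\ge r(\sigma+Q)-r\max(0,\sigma-Q+T)-\gamma\ge r(Q+\eta)-\gamma\ge r\Big(Q+\frac\eta2\Big).\qquad∎$$

*Remark.* For $\eta=n^{-O(1)}$ the group $G$ has order $(\log n)^{O(n)}$. But it has $2^{\Omega(n^2)}$ subgroups, so we cannot afford to compute $u(a)$ from its definition.

## 2. Detecting Dense Subgroups

### (2.1) Theta Functions on Finite Groups

In this section $G$ is any finite abelian group of exponent $m$ with $\nu:=\log|G|\ge1$.

**Definition.** *Let $\Lambda$ be as in the Correlation Lemma, of any rank, and let $f:\Lambda\to G$ be a homomorphism. We call*
$$b(g)=\theta\big(f^{-1}(g)\big)\big/\theta\big(f^{-1}(0)\big)$$
*a theta function on $G$, and we put $h(b)=\log\sum_gb(g)$. We denote by $\preceq$ the transitive relation generated by the rule that $b\preceq b'$ if $b'$ comes from some $(\Lambda,f)$ and $b$ from its restriction to a subgroup.*

A theta function is even and positive definite, and $b(0)=1$. Thus $0\le b\le1$ and $0\le h(b)\le\nu$. The indicator $1_V$ of a subgroup is a theta function. We write $\delta=1_{\{0\}}$ and $\mathbf 1=1_G$. If $b$ is supported in $V$, the inclusions $0\subset\Lambda\subset\Lambda\oplus V$ show that $\delta\preceq b\preceq1_V$.

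Let $b\odot c$ be the pointwise product, and let $b\circledast c$ be the convolution divided by its value at $0$. These are theta functions, coming from the fibre product and from the direct sum respectively. Both operations preserve $\preceq$.

**Lemma.** (1) $h(b\odot c)+h(b\circledast c)=h(b)+h(c)$.

(2) *If $b\preceq b'$ and $c\preceq c'$, then $h(b\odot c')+h(b'\odot c)\le h(b\odot c)+h(b'\odot c')$.*

*Proof.* (1) holds because the convolution takes the value $\sum_gb(g)c(g)$ at $0$.

For (2), by telescoping we may assume that the two relations come from inclusions $\Lambda\subset\Lambda'$ and $M\subset M'$. Apply the Correlation Lemma to the subgroups $\Lambda\times_GM'$ and $\Lambda'\times_GM$ of $\Lambda'\times_GM'$. The normalizing factors cancel. ∎

A *law* is a finitely supported probability measure on the set of theta functions. We identify a theta function with its Dirac measure, extend $h$ linearly, and extend $\odot$ and $\circledast$ bilinearly. Thus linear combinations of laws are always taken as measures, and powers refer to independent copies. We write $x\preceq x'$ if the two laws can be coupled so that $\preceq$ holds surely.

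Put $\langle x,y\rangle=h(x\odot y)$. Then $\langle\delta,y\rangle=0$ and $\langle\mathbf1,y\rangle=h(y)$. Let $x\preceq x'$ and $y\preceq y'$. Applying the Lemma along $\delta\preceq x\preceq x'\preceq\mathbf1$, we get
$$0\le\langle x'-x,\;y'-y\rangle\le h(y')-h(y).\tag{2}$$
Together with part (1) of the Lemma, this gives for every law $z$
$$0\le h(z\circ y')-h(z\circ y)\le h(y')-h(y),\qquad\circ\in\{\odot,\circledast\}.\tag{3}$$

### (2.2) A Potential

Fix a theta function $a$, a number $0<\kappa<1$, and the integers
$$\ell=\big\lceil144\,m^2\nu^4\kappa^{-2}(\nu+\log(1/\kappa))\big\rceil,\qquad R=4\ell-1,\qquad Z=R(R+1)/2.$$
For a law $x$ write $h_k=h(x^{\circledast k})$, where $x^{\circledast0}=\delta$.

**Definition.** *For laws $x$ and $y$, put*
$$Ay=a\odot y^{\odot(\ell-1)},\qquad S(y)=h(a\odot y^{\odot\ell}),\qquad\alpha(y)=S(y)/\ell,$$
$$Bx=\frac1Z\sum_{k=1}^Rk\,x^{\circledast(k-1)},\qquad\beta(x)=\frac1Z\sum_{k=1}^R(kh_1-h_k).$$
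*The potential of $x$ is $\Phi(x)=\alpha(Bx)+\beta(x)-\langle x,Bx\rangle$.*

The maps $A,B,S$ preserve order. If $y,y'$ are comparable and $x,x'$ are comparable, in either direction, then
$$\alpha(y')-\alpha(y)\ge\langle Ay,\,y'-y\rangle,\qquad\beta(x')-\beta(x)\ge\langle x'-x,\,Bx\rangle.\tag{4}$$
To see the first inequality, replace the $\ell$ copies of $y$ by $y'$ one at a time. By (2), each replacement adds at least $\langle Ay,y'-y\rangle$ to $S$. For the second, do the same with the $k$ copies of $x$ in $kh_1-h_k$. By Lemma (2.1), each replacement adds $\langle x'-x,z\rangle$, where $z$ is the convolution of the other $k-1$ copies. By (2), this is at least $\langle x'-x,x^{\circledast(k-1)}\rangle$.

Since $\langle x,x^{\circledast(k-1)}\rangle=h_1+h_{k-1}-h_k$, we have
$$\langle x,Bx\rangle-\beta(x)=\frac{I(x)}{2\ell},\qquad I(x):=\frac1R\sum_{k=1}^R\big(kh_{k-1}-(k-1)h_k\big).\tag{5}$$
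The laws $x^{\circledast k}$ increase with $k$, so the same identity shows that $h_k$ is concave in $k$. As $h_0=0$, it follows that $I(x)\ge0$.

The next lemma compares an arbitrary law with a subgroup.

**Lemma.** *For every law $x$ there is a subgroup $V$ such that*
$$S(Bx)\le\log a(V)+\kappa\qquad\text{and}\qquad I(x)\ge\log|V|-\kappa.$$

*Proof.* Let $b$ have law $Bx$, and put $d(g)=\mathbf E(1-b(g))$. By positive definiteness, $\sqrt d$ is subadditive. Let $V$ be generated by the elements with $d(g)\le d_0:=(\nu+\log(1/\kappa))/\ell$. By Jensen's inequality,
$$S(Bx)\le\log\sum_ga(g)(1-d(g))^\ell\le\log(a(V)+\kappa)\le\log a(V)+\kappa.$$

At most $2\nu$ of these elements suffice to generate $V$, so every element of $V$ is a sum of at most $2\nu m$ of them. Hence on $V$ we have $d\le(2\nu m)^2d_0\le\tau^2$, where $\tau=\kappa/6\nu$.

Let $\Delta_k\in[0,\nu]$ be the mean of $\log(|V|/c(V))$ for $c$ with law $x^{\circledast k}$. Since $-\log s\le2\nu(1-s)$ on $[e^{-\nu},1]$,
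$$\frac1Z\sum_{k=1}^Rk\,\Delta_{k-1}=\mathbf E\log\frac{|V|}{b(V)}\le2\nu\tau^2.$$
Treating $k\le\tau R$ and $k>\tau R$ separately, we find $\frac1R\sum_{k=0}^{R-1}\Delta_k\le3\nu\tau=\kappa/2$.

Composition with $G\to G/V$ takes a theta function $c$ to a theta function $c'$ on $G/V$. It commutes with $\circledast$, and $h(c)=h(c')+\log c(V)$. If $x'$ is the image of $x$, then $h_k=h(x'^{\circledast k})+\log|V|-\Delta_k$. As $I(x')\ge0$,
$$I(x)\ge\log|V|-\frac1R\sum_{k=1}^R\big(k\Delta_{k-1}-(k-1)\Delta_k\big)\ge\log|V|-\frac2R\sum_{k=0}^{R-1}\Delta_k\ge\log|V|-\kappa.\qquad∎$$

**Corollary.** *If $u(a)\le\frac12-\zeta$ with $0<\zeta\le\frac12$, then $\ell\,\Phi(x)\le3\kappa-2\zeta S(Bx)$ for every law $x$.*

*Proof.* The Lemma gives $S(Bx)\le(\frac12-\zeta)(I(x)+\kappa)+\kappa$. Hence $(1+2\zeta)S(Bx)\le I(x)/2+3\kappa$. By (5), $\ell\,\Phi(x)=S(Bx)-I(x)/2$. ∎

### (2.3) Two Coupled Recursions

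Fix $0<\zeta\le\frac12$ and take $\kappa=\zeta^2/40$. Put
$$w=\lceil\ell\nu/\kappa\rceil,\qquad K=\lceil w/\zeta\rceil,\qquad J=\lceil2\ell^2R\nu/\kappa\rceil,\qquad N=K+(J+1)w,$$
$$t_*=\lceil\ell\nu N^2/\kappa\rceil,\qquad1/\varepsilon=\lceil2\ell\nu N/\kappa\rceil.$$
All these numbers are polynomially bounded in $m$, $\nu$ and $1/\zeta$. For a sequence of laws $x=(x_i)_{i\in\mathbf Z}$ define
$$\bar x_j=\frac1w\sum_{k=0}^{w-1}x_{j-k},\qquad W_i(x)=\frac1w\sum_{k=0}^{w-1}B\bar x_{i+k},\qquad\mathcal S(x)=\frac1K\sum_{i=1}^KS(W_i(x)).$$
Note that $W_i(x)$ depends only on the $x_k$ with $|k-i|<w$.

**Definition.** *The upper recursion is*
$$x_i^0=\mathbf1,\qquad x_i^{t+1}=(1-2\varepsilon)AW_i(x^t)+2\varepsilon\mathbf1\qquad(i\ge1).$$
*The lower recursion is*
$$x_i^0=\mathbf1,\qquad x_i^{t+1}=(1-2\varepsilon)AW_i(x^t)+2\varepsilon\delta\qquad(1\le i\le K).$$
*In both, $x_i^t=\delta$ for all other $i$.*

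**Theorem.** (1) *If $u(a)\le\frac12-\zeta$, the upper recursion has $\mathcal S(x^{t_*})\le\zeta/10$.*

(2) *If $u(a)\ge\frac12+\zeta$, the lower recursion has $\mathcal S(x^{t_*})\ge3\zeta/10$.*

*Proof.* (1) By induction, $x_i^t$ decreases in $t$ and increases in $i$. As $0\le h\le\nu$, there is a time $t<t_*$ with
$$\sum_{i=1}^N\big(h(x_i^t)-h(x_i^{t+1})\big)\le N\nu/t_*.$$
Write $x=x^t$. There is also a position $p\in[K+w,N-w]$ with $h(x_{p+w})-h(x_p)\le\nu/J$.

Put $z_i=x_{\min(i,p)}$, $y_j=B\bar z_j$ and $v_i=W_i(z)$, and let $\nabla$ denote the forward difference. These sequences are increasing. They equal $\delta$ far to the left, and are constant from $p+w-1$ on. By (4) and telescoping,
$$\alpha(Bx_p)\ge\sum_i\langle Av_i,\nabla v_i\rangle,\qquad\beta(x_p)\ge\sum_j\langle\nabla\bar z_j,y_j\rangle,$$
$$\langle x_p,Bx_p\rangle=\sum_j\big(\langle\nabla\bar z_j,y_j\rangle+\langle\bar z_j,\nabla y_j\rangle+\langle\nabla\bar z_j,\nabla y_j\rangle\big).$$
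Moreover $\sum_j\langle\bar z_j,\nabla y_j\rangle=\sum_i\langle z_i,\nabla v_i\rangle$. Therefore
$$-\Phi(x_p)\le\sum_i\langle z_i-Av_i,\nabla v_i\rangle+\sum_j\langle\nabla\bar z_j,\nabla y_j\rangle.$$
Since $\nabla\bar z_j=(z_{j+1}-z_{j+1-w})/w$, inequality (2) bounds the second sum by $\nu/w\le\kappa/\ell$.

In the first sum the terms with $i\le0$ are nonpositive, and those with $i\ge p+w$ vanish. For the others put $i'=\min(i,p)$. We have $\nabla v_i=(y_{i+w}-y_i)/w$ and $Av_{i'}\preceq Av_i$, as well as
$$Av_{i'}\preceq AW_{i'}(x)\preceq x_{i'}^{t+1}\preceq x_{i'}^t=z_i.$$
By (2), the $i$-th term is thus at most $\big(h(z_i)-h(Av_{i'})\big)/w$. The three steps of this chain raise $h$ by at most $\ell R\nu/J$, $2\varepsilon\nu$ and $N\nu/t_*$ respectively; the first bound comes from (3). Also, the first step is an equality unless $i>p-w$. So the first sum is at most
$$2\ell R\nu/J+2\varepsilon N\nu+N^2\nu/t_*\le3\kappa/\ell.$$

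We have shown that $\ell\,\Phi(x_p)\ge-4\kappa$. By Corollary (2.2), $S(Bx_p)\le4\kappa/\zeta=\zeta/10$. Finally, $W_i(x^{t_*})\preceq Bx_p$ for all $i\le K$.

(2) Choose $V\ne0$ with $a(V)\ge|V|^{1/2+\zeta}$. Replace both $a$ and the initial value $\mathbf1$ by $a\odot1_V$. This lowers all the laws, and lowers $\mathcal S$. So we may assume that $a$ is supported in $V$ and that $x_i^0=a$ for $1\le i\le K$. Again $x^t$ decreases in $t$. Consider
$$\Psi(x)=\sum_{i=1}^K\alpha(W_i(x))+\sum_{j=1}^{K+w-1}\big(\beta(\bar x_j)-\langle\bar x_j,B\bar x_j\rangle\big).$$
By (5), $\ell\,\Psi(x)\le K\mathcal S(x)$.

First let $x=x^0$. Inequality (4) at $y=1_V$ gives $\alpha(W_i)\ge h(a)/\ell+\langle a,W_i\rangle-h(a)$. Since $h\le\log|V|$ for laws supported in $V$, we also have $\beta(\bar x_j)\ge h(\bar x_j)-\frac1{2\ell}\log|V|$. Now $\sum_i\langle a,W_i\rangle=\sum_j\langle\bar x_j,B\bar x_j\rangle$ and $\sum_jh(\bar x_j)=Kh(a)$. Hence
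$$\ell\,\Psi(x^0)\ge Kh(a)-\frac{K+w}2\log|V|\ge\Big(K\zeta-\frac w2\Big)\log|V|\ge\frac{K\zeta}3.$$

Next write $W_i^t=W_i(x^t)$. By (4) and (2),
$$\begin{aligned}\Psi(x^{t+1})-\Psi(x^t)&\ge\sum_{i=1}^K\langle AW_i^t-x_i^{t+1},\,W_i^{t+1}-W_i^t\rangle\\&=-2\varepsilon\sum_{i=1}^K\langle AW_i^t-\delta,\,W_i^t-W_i^{t+1}\rangle\ge-2\varepsilon\sum_{i=1}^K\big(h(W_i^t)-h(W_i^{t+1})\big).\end{aligned}$$
Summing over $t$, we obtain $\mathcal S(x^{t_*})\ge\zeta/3-2\varepsilon\ell\nu\ge\zeta/3-\kappa\ge3\zeta/10$. ∎

*Remarks.* (1) These recursions have the shape of density evolution for spatially coupled codes. The fact that coupling lets a local iteration reach a global threshold was proved by Kudekar, Richardson and Urbanke [11]. The potential and the shift argument are adapted from [20] and [12], with theta functions in place of channels and the Correlation Lemma in place of degradation.

(2) In effect we test the stability of $L$ by tensoring it with an auxiliary object, here a code. That idea goes back to Faltings [6] for curves and to Hoffmann [10] for Arakelov bundles.

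### (2.4) Sampling

The supports of the laws in (2.3) grow too fast to be stored. We replace each law by a sample, as in the population dynamics of [13]. The terms with $\varepsilon$ are there to absorb the resulting errors.

**Theorem.** *There is a randomized algorithm which distinguishes theta functions $a$ with $u(a)\le\frac12-\zeta$ from those with $u(a)\ge\frac12+\zeta$, with error probability at most $1/3$. It needs the values of $a$ in floating point with relative error $2^{-P}$, where $P$ is polynomial in $m,\nu,1/\zeta$. Its running time is polynomial in $|G|$, $1/\zeta$ and the length of these data.*

*Proof.* A *test* is a function $\varphi(b)=\langle b,c'\rangle-\langle b,c\rangle$, where $c\preceq c'$ are theta functions. By (2), $0=\varphi(\delta)\le\varphi\le\varphi(\mathbf1)$. The function $h$ is a test. Extend tests linearly to laws, and write $x\trianglelefteq x'$ if $\varphi(x)\le\varphi(x')$ for all tests.

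Let $z$ be a theta function. Then $b\mapsto\varphi(b\odot z)$ is the test of the pair $(z\odot c,z\odot c')$. Up to an additive constant, $b\mapsto\varphi(b\circledast z)$ is the test of the pair $(z\circledast c,z\circledast c')$. Hence $A$, $B$, $W_i$ and $\mathcal S$ are monotone for $\trianglelefteq$.

The algorithm starts like the lower recursion. Given $x^t$ and $1\le i\le K$, it draws independent samples from $AW_i(x^t)$, forms their empirical law $\hat x_i$, and sets
$$x_i^{t+1}=(1-2\varepsilon)\hat x_i+\varepsilon\mathbf1+\varepsilon\delta.$$
Each sample costs at most $\ell R$ products and convolutions of stored functions.

The level set $\{\varphi>s\}$ of a test is cut out by the half-space
$$\sum_gb(g)\big(c'(g)-e^sc(g)\big)>0$$
of $\mathbf R^G$. By the Vapnik–Chervonenkis theorem [18], a number of samples polynomial in $|G|$, $1/\varepsilon$ and $\log(Kt_*)$ ensures the following with probability $0.9$: at every step, $\hat x_i$ and $AW_i(x^t)$ give every half-space the same mass up to $\varepsilon$. Integrate over $0\le s\le\varphi(\mathbf1)$. We get, for all tests at once,
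$$(1-2\varepsilon)\varphi(AW_i(x^t))\le\varphi(x_i^{t+1})\le(1-2\varepsilon)\varphi(AW_i(x^t))+2\varepsilon\varphi(\mathbf1).$$
By induction, the computed sequence lies between the lower and the upper recursion in the order $\trianglelefteq$. By Theorem (2.3), it remains to estimate $\mathcal S(x^{t_*})$ within $\zeta/20$ and compare it with $\zeta/5$. This number is the mean of a variable with values in $[0,\nu]$, so polynomially many further samples suffice.

As for rounding, the random choices select indices only and do not depend on numerical values. The stored functions arise from nonnegative numbers by sums, products and quotients. So each round multiplies the relative error by at most $(\ell|G|)^{O(1)}$, and lengthens the floating point exponents by $O(\log\ell)$ bits. Thus $P=O(t_*\log(\ell|G|))$ is enough. ∎

## 3. The Canonical Filtration

### (3.1) Approximate Slopes

Lattices are now given by rational Gram matrices, and "poly" means a polynomial in $n$ and the input length. We use two known algorithms. A shortest vector in a coset of a lattice can be found in time $2^{O(n)}\mathrm{poly}$ [14]. If a ball contains $k$ points of the coset, they can be listed in time $2^{O(n)}(k+1)\,\mathrm{poly}$ [4].

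**Proposition.** *Let $\eta=1/(30n^5)$. A randomized algorithm computes $\mu_{\max}(L)$ within $\eta$ in time $(\log n)^{O(n)}\mathrm{poly}$.*

*Proof.* Use (1.3) with $\eta/4$ in place of $\eta$, and put $\zeta=\eta/16Q$. Then $q=(\log n)^{O(1)}$ and $|G|\le q^{2n}$. For rational $s>0$, Theorems (1.3) and (2.4), applied to $sL$, establish one of the two inequalities
$$\mu_{\max}(L)<\log s+\eta/4,\qquad\mu_{\max}(L)>\log s-\eta/4.$$
Bisection then gives the result, provided that we can compute $a$ to poly many bits.

For this we use duplication, as Elkies and Kieffer do [5]. Let $\Lambda=qL$ and $\theta_k(S)=\sum_{v\in S}e^{-\pi2^k|v|^2}$. The substitution $(v,v')\mapsto(\frac{v+v'}2,\frac{v-v'}2)$ gives
$$\theta_k(\Lambda+x)^2=\sum_{c\in\frac12\Lambda/\Lambda}\theta_{k+1}(\Lambda+x+c)\,\theta_{k+1}(\Lambda+c).$$
As $q$ is even, all cosets here belong to $G$ when $x\in q^{-1}L$. All terms are positive, so relative errors only add up as we pass from $k+1$ to $k$.

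Squared lengths in $q^{-1}L$ lie in $D^{-1}\mathbf Z$ for some $D\le2^{\mathrm{poly}}$. Let $d$ be the least squared length in a given coset. By a packing argument, the coset has at most $2^{\mathrm{poly}}j^n$ vectors of squared length $d+j/D$, for $j\ge1$. So for some $k=\mathrm{poly}$ the shortest vectors alone give $\theta_k$ to the required relative precision. There are at most $2^n$ of them, as they are distinct modulo $2\Lambda$. We list them for each coset and descend to $k=0$. ∎

### (3.2) Almost Optimal Sublattices

Slopes of different sublattices may differ by far less than $\eta$. We overcome this by showing that few sublattices come close to the maximum. Define the *defect* of a primitive sublattice $E\subset L$ by
$$\operatorname{def}E=\mu_{\max}(L)\operatorname{rk}E-\deg E\ge0.$$

**Theorem.** *If $4n^3\omega<1$, then at most $2^n$ primitive sublattices have defect $\le\omega$.*

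*Proof.* Let $\Pi_E$ be the orthogonal projection onto the span of $E$. For primitive $E,F$, let $\phi_j$ be the nonzero principal angles between their spans. Then
$$\operatorname{covol}(E+F)\operatorname{covol}(E\cap F)=\operatorname{covol}E\,\operatorname{covol}F\,\prod_j\sin\phi_j,$$
and $\sum_j\cos^2\phi_j=\operatorname{tr}\Pi_E\Pi_F-\operatorname{rk}(E\cap F)$. Since $-\log\sin\phi\ge\frac12\cos^2\phi$, and $E+F$ has slope at most $\mu_{\max}(L)$, we get
$$\operatorname{def}(E\cap F)+\tfrac12\big(\operatorname{tr}\Pi_E\Pi_F-\operatorname{rk}(E\cap F)\big)\le\operatorname{def}E+\operatorname{def}F.\tag{6}$$
Both terms on the left are nonnegative.

Let $\mathcal F$ consist of all intersections of sublattices of defect $\le\omega$. Each member is an intersection of at most $n$ of them, so it has defect $\le n\omega$. Call $F\in\mathcal F$ *irreducible* if its span contains a unit vector $e_F$ orthogonal to all members of $\mathcal F$ properly contained in $F$. By induction on the rank, the span of any member of $\mathcal F$ is the sum of the spans of the irreducible members inside it. So it suffices to show that there are at most $n$ irreducible members.

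Let $E\ne F$ be irreducible, say with $F\not\subset E$. Then $e_F\perp E\cap F$, and by (6),
$$(e_E\cdot e_F)^2\le|\Pi_Ee_F|^2\le\operatorname{tr}\Pi_E\Pi_F-\operatorname{rk}(E\cap F)\le4n\omega<n^{-2}.$$
Any $n+1$ of the vectors $e_F$ would therefore have a strictly diagonally dominant Gram matrix. This is impossible in dimension $\le n$. ∎

### (3.3) The Exact Algorithm

Keep $\eta=1/(30n^5)$, and suppose for now that all estimates supplied by (3.1) are correct. We find $X=\operatorname{des}L$ in four steps.

*Step 1. Cuts.* Let $M$ have rank between $2$ and $n$. Choose a rational $\rho$ with
$$\sqrt n\le\rho\,e^{\mu_{\max}(M^*)}\le2\sqrt n.$$
The *cuts* of $M$ are the lattices $M\cap\xi^\perp$ with $\xi\in M^*$ and $0<|\xi|\le\rho$. Let $M'$ be the rescaling of $M^*$ with $\mu_{\max}(M')=0$. By (1.2), the number of these $\xi$ is at most
$$e^{4\pi n}\theta(M')\le\tfrac32e^{4\pi n}t_n^n=(\log n)^{O(n)},$$
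so we can list them. By Minkowski's theorem, one of them lies in $\operatorname{des}M^*$. Hence *if $M$ is not semistable, some cut of $M$ contains $\operatorname{des}M$.*

*Step 2. A sublattice of almost maximal slope.* Start with $M_0=M\ne0$. Let $M_{j+1}$ be the cut of $M_j$ with the largest estimated $\mu_{\max}$, and continue down to rank one. Return the $M_j$ of largest slope. By Step 1, each cut lowers $\mu_{\max}$ by at most $2\eta$ until the first semistable $M_j$ is reached. So the result has slope $\ge\mu_{\max}(M)-2n\eta$.

*Step 3. Cores.* Fix $\sigma$ with $e^\sigma$ rational and
$$\mu_{\max}(L)-5n\eta\le\sigma\le\mu_{\max}(L)-2n\eta.$$
Let $M\subset L$ be primitive, and start with $E=0$. While $E\ne M$, apply Step 2 to $M/E$. If the result has slope $\ge\sigma$, replace $E$ by its preimage in $M$; otherwise stop. Call the final $E$ a *core* of $M$.

A core satisfies $\deg E\ge\sigma\operatorname{rk}E$, so its defect is at most $5n^2\eta$. Moreover, either $E=M$ or
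$$\mu_{\max}(M/E)<\sigma+2n\eta\le\mu(X).$$
Since $X$ is semistable, it follows that *$X\subset M$ implies $X\subset E$.*

*Step 4. The search.* Begin a list with a core of $L$. For each new entry $E$ of rank $\ge2$, compute a core of every cut of $E$, and add those not yet listed. By Theorem (3.2), the list never has more than $2^n$ entries.

The first entry contains $X$. If an entry $E$ contains $X$ properly, then $\operatorname{des}E=X\ne E$. By Steps 1 and 3, some entry of smaller rank then contains $X$. Thus $X$ itself is listed. Among the nonzero entries of largest slope it is the one of largest rank, and these comparisons are exact in rational arithmetic.

To obtain the whole filtration, repeat this with $L/X$, and so on.

It remains to control sizes and errors. In Step 1 we have $|\xi|\le2\sqrt n\,e^{\mu(M)}$ and $\operatorname{covol}(M\cap\xi^\perp)\le|\xi|\operatorname{covol}M$. So a cut lowers the slope by at most $\log(2\sqrt n)$. The lattices $E$ in Step 3 and the steps of the canonical filtration have degrees bounded by poly in absolute value. Consequently every lattice met is a quotient of two primitive sublattices of $L$ with degrees so bounded, or the dual of such a quotient. In Hermite normal form, these sublattices have descriptions of length poly.

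The number of calls to (3.1) is $(\log n)^{O(n)}$. Taking medians of poly many repetitions makes all of them correct with probability $\ge1-2^{-n}$. We abort any run which exceeds the time bound. This completes the proof of our

**Main Theorem.** *There is a randomized algorithm which, given the rational Gram matrix of a lattice $L$ of rank $n\ge3$, outputs the canonical filtration of $L$ with probability at least $1-2^{-n}$. Its running time is $(\log n)^{O(n)}$ times a polynomial in the input length. In particular, within this time one can*

(1) *decide whether $L$ is semistable;*

(2) *find a nonzero sublattice $E$ for which $(\operatorname{covol}E)^{1/\operatorname{rk}E}$ is exactly minimal.*

*Remarks.* (1) Descent through hyperplanes orthogonal to short dual vectors, as in Steps 1 and 2, is also the basis of Dadush's approximation algorithm [2]. There the hyperplane is chosen at random. Here Proposition (3.1) tells us which one to take.

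(2) We do not reach time $2^{O(n)}$, and that question remains open. The test in (1.3) needs $\theta(qL)$ to be close to $1$ for every semistable $L$ of degree zero. For $L=\mathbf Z^n$ this already forces $q\ge c\sqrt{\log n}$.
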